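\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\tdiv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathsf A}
\newcommand{\ga}{\mathfrak a}
\newcommand{\pl}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}

\title{Parabolic Transmission Problems:\\
Maximal Regularity by Contraction and Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

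\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Amann's maximal $L_p$ regularity theorem for
reaction-diffusion equations whose transmission interface meets the boundary
transversally. The time derivative is controlled by Lamberton's theorem on
contraction semigroups. The second space derivatives are controlled by a
reflection which decouples the interface conditions.
\end{abstract}

\section{Introduction}

Maximal regularity for linear transmission problems underlies much of the
analysis of phase transitions. For interfaces which stay away from the
boundary, the theory is presented in the book of J.~Pr\"uss and
G.~Simonett~\cite{PS}. H.~Amann~\cite{A} treated an interface which meets the
boundary transversally, at an arbitrary and possibly varying angle. His
equation degenerates at the contact manifold, and he solves it in weighted
Sobolev spaces, with inhomogeneous data and a time-dependent coefficient.

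Amann's idea, which we keep, is to send the contact manifold to infinity by a
change of metric. He then localizes the parabolic problem. This produces
infinitely many model problems, among them $2\times2$ systems. They are solved
with uniform bounds by means of a uniform Lopatinskii--Shapiro condition and
are afterwards glued together. For the uniform solvability, and for part of
the geometry, he refers to a monograph then in preparation. We know of no
other proof of his theorem.

The proof below uses no parabolic model problem and no Lopatinskii--Shapiro
condition. For a frozen coefficient, the operator defined by the energy form
generates a contraction semigroup on every $L_q$. It therefore has maximal
regularity, by an abstract theorem of D.~Lamberton~\cite{La} which needs no
geometry at all. The task is to find its domain, and this is an elliptic
question. We answer it by three successive applications of the classical
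$W_q^2$ estimate for a single equation in a half-ball. A Neumann series then
restores the dependence on time.

The individual tools have a history. Maximal regularity has been derived from
contractivity for many operators with rough coefficients; see the work of
J.~Rehberg and coauthors, for example \cite{HR} and~\cite{EMR}. Folding a
transmission problem into a boundary value problem is an old device. It is
used in~\cite{A} and by C.~Poignard~\cite{Po}, who traces it to L.~Nirenberg.
H.~Dong~\cite{Do} shortened a H\"older estimate for elliptic transmission
problems with the help of an auxiliary conormal problem. N.~Gro{\ss}e and
V.~Nistor~\cite{GN} obtain elliptic regularity on manifolds of bounded geometry
from uniform local estimates. Freezing coefficients in time is standard
(cf.~\cite{PSch}), as is the use of a skew matrix to make an oblique derivative
conormal. Logarithmic polar coordinates go back to V.A.~Kondrat'ev~\cite{Ko}.
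Our contribution is the way these tools are combined, in particular the
triangular argument of Lemma~\ref{lem-refl}. No result on transmission problems
is quoted in the proofs.

\section{The Main Result}\label{sec-main}

Let $\Omega\subset\R^m$, $m\ge2$, be a bounded smooth domain with boundary
$\Gamma$. Let $S$ be a compact oriented smooth hypersurface of
$\overline\Omega$ which meets $\Gamma$ transversally and has the boundary
$\Sigma=S\cap\Gamma$. Neither $S$ nor $\Omega\setminus S$ need be connected,
and $\Sigma$ may be empty. If $m=2$, derivatives along $\Sigma$ are omitted.
We put
\[
M:=\overline\Omega\setminus\Sigma,\qquad
\widehat\Gamma:=\Gamma\setminus\Sigma,\qquad
\widehat S:=S\setminus\Sigma,\qquad J:=[0,T],
\]
where $0<T<\infty$. The jump across $S$ is denoted by $\jump{\cdot}$.

A point near $\Sigma$ has coordinates $(\xi,\eta,\sigma)$. It is reached from
$\sigma\in\Sigma$ by going the signed distance $\eta$ along the geodesic of
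$\Gamma$ normal to $\Sigma$, and then the distance $\xi\ge0$ along the inner
normal of $\Gamma$. By transversality, $S$ is near $\Sigma$ a graph
$\eta=\chi(\xi,\sigma)$, where $\chi$ is smooth and $\chi(0,\sigma)=0$. Set
$r:=(\xi^2+\eta^2)^{1/2}$. We fix any smooth Riemannian metric $g$ on $M$ such
that
\begin{equation}\label{metric}
g=r^{-2}(d\xi^2+d\eta^2)+g_\Sigma\qquad\text{on }U:=\{0<r<r_0\}
\end{equation}
for some small $r_0>0$. For instance, $g$ may be Euclidean outside a slightly
larger set. Gradient, divergence, measures, and the unit normal $\nu$ all refer
to $g$. On $\widehat\Gamma$ we take the inner normal, on $\widehat S$ the
positive one. The operators are
\[
\cA u:=-\tdiv(a\grad u),\qquad \cB u:=a\pl_\nu u|_{\widehat\Gamma},\qquad
\cC u=(\cC^0u,\cC^1u):=\bigl(\jump u,\jump{a\pl_\beta u}\bigr).
\]
Thus, on $U$,
\[
\cA u=-r^2\bigl(\pl_\xi(a\pl_\xi u)+\pl_\eta(a\pl_\eta u)\bigr)
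-\tdiv_\Sigma(a\grad_\Sigma u),\qquad \cB u=ar\pl_\xi u .
\]
Here $\beta$ is a smooth vector field along $\widehat S$, nowhere tangent to
it, which near $\Sigma$ is one of the three fields $\nu$, $r\beta_0$,
$\beta_0$, where
\begin{equation}\label{beta0}
\beta_0:=\frac{\chi_\xi\pl_\xi-\pl_\eta+\grad_\Sigma\chi}
{(1+\chi_\xi^2+|\grad_\Sigma\chi|^2)^{1/2}} .
\end{equation}
We assume that there are $\alpha,\Lambda>0$ such that, on $M\setminus S$ and
for $t,t'\in J$,
\begin{equation}\label{coeff}
\alpha\le a(t)\le\Lambda,\qquad |\grad a(t)|\le\Lambda,\qquad
|a(t)-a(t')|\le\Lambda|t-t'|^{1/2}.
\end{equation}
The coefficient may jump across $S$.

Let $\cX_p^0:=L_p(M)$; the measure on $U$ is
$r^{-2}\,d\xi\,d\eta\,d\mathrm{vol}_\Sigma$. Put $X_1:=r\pl_\xi$ and
$X_2:=r\pl_\eta$. The space $\cX_p^2$ consists of the functions which, away
from $\Sigma$, are of class $W_p^2$ up to $\Gamma$ and up to either side
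of~$S$, and which satisfy
\begin{equation}\label{weighted}
u,\ X_iu,\ X_iX_ju,\ |\nabla_\Sigma u|,\ |\nabla_\Sigma^2u|
\in L_p(U\setminus S),\qquad i,j=1,2.
\end{equation}
It carries the corresponding norm. With $(\cdot,\cdot)_{\theta,p}$ denoting
real interpolation, we set
\[
\cX_p^{2-2/p}:=(\cX_p^0,\cX_p^2)_{1-1/p,p},\qquad
\E:=L_p(J,\cX_p^2)\cap W_p^1(J,\cX_p^0).
\]
For a hypersurface $Z$, with its induced metric, and $s\in\{1-1/p,\,2-1/p\}$,
\begin{equation}\label{Ys}
Y^s(Z):=L_p\bigl(J,W_p^s(Z)\bigr)\cap W_p^{s/2}\bigl(J,L_p(Z)\bigr).
\end{equation}
The Slobodeckii spaces $W_p^s(Z)$ are recalled in Section~\ref{sec-ur}.

\begin{theorem}[Amann]\label{thm-main}
Let $1<p<\infty$, $p\notin\{3/2,3\}$, and assume \eqref{coeff}. Let
\[
\begin{gathered}
f\in L_p(J,\cX_p^0),\qquad u_0\in\cX_p^{2-2/p},\qquad
\varphi\in Y^{1-1/p}(\widehat\Gamma),\\
\psi=(\psi^0,\psi^1)\in Y^{2-1/p}(\widehat S)\times Y^{1-1/p}(\widehat S).
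\end{gathered}
\]
If $p>3/2$, suppose $\cC^0u_0=\psi^0(0)$. If $p>3$, suppose also
$\cB(0)u_0=\varphi(0)$ and $\cC^1(0)u_0=\psi^1(0)$. Then there is exactly one
$u\in\E$ with
\[
\pl_tu+\cA u=f,\qquad \cB u=\varphi,\qquad \cC u=\psi,\qquad u(0)=u_0,
\]
and its norm is bounded by a constant times the norm of the data.
\end{theorem}

This is Theorem~2.1 of \cite{A}. Our formulation leaves some freedom, for the
following reasons.

\begin{remarks}
(a) In \cite{A} the degenerate operator is joined to the Euclidean one by
letting the weight pass from $r$ to~$1$. The two expressions then agree if the
Euclidean metric equals $d\xi^2+d\eta^2+g_\Sigma$ in the overlap. Otherwise the
metrics have to be joined smoothly too. Condition \eqref{metric} admits every
way of doing so.

(b) The transmission operator displayed in \cite[Section~2]{A} uses $\beta_0$,
whereas the general theorem from which the result is deduced there uses $\nu$.
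These fields have different directions where $\grad_\Sigma\chi\ne0$. We prove
both versions. For $\nu$ and for $r\beta_0$, the map from solutions to
compatible data is an isomorphism.

(c) The coefficient class of \cite{A} is
$C(J,\overline{BC}{}^1)\cap C^{1/2}(J,\overline{BC})$, formed with respect to
$g$ and with jumps across $S$ allowed. Its elements with a positive lower bound
satisfy \eqref{coeff}. The boundary spaces are formed with the measures induced
by $g$, as befits trace spaces. A heavier weight would only reduce the set of
data.
\end{remarks}

As in \cite{A}, we deduce the theorem from a result on uniformly regular
manifolds. The setting is fixed in Section~\ref{sec-ur} and the result is
stated in Section~\ref{sec-par}. Section~\ref{sec-tr} deals with the data,
Section~\ref{sec-refl} contains the reflection argument, and
Section~\ref{sec-mr} settles the autonomous case. The dependence on time is
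added in Section~\ref{sec-proof}. In Section~\ref{sec-mb} we return to
$\overline\Omega\setminus\Sigma$.

\section{Uniformly Regular Riemannian Manifolds}\label{sec-ur}

In Sections \ref{sec-ur}--\ref{sec-proof}, $(M,g)$ is a Riemannian manifold
whose boundary $\Gamma$ is the disjoint union of two closed subsets $\Gamma_0$
and $\Gamma_1$, and $S$ is a closed subset of its interior which is a
hypersurface with a unit normal field $\nu$. Any of $\Gamma_0,\Gamma_1,S$ may
be empty. On $\Gamma$, $\nu$ is the inner normal. Put $Q:=(-1,1)^m$ and write
$x=(x_1,x')$. We assume that there is a countable atlas of charts
$\ka\colon U_\ka\to Q_\ka$ with the following properties.
\begin{itemize}
\item[(U1)] Each chart is of one of three kinds. Either $Q_\ka=Q$ and $U_\ka$
misses $\Gamma\cup S$; or $Q_\ka=Q\cap\{x_1\ge0\}$, $U_\ka$ misses $S$, and
$\Gamma$ corresponds to $x_1=0$; or $Q_\ka=Q$ and $S$ corresponds to $x_1=0$,
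with $\nu$ pointing into $x_1>0$.
\item[(U2)] The number of patches containing a point is bounded, and for some
$\lambda<1$ the sets $\ka^{-1}(\lambda Q_\ka)$ cover $M$.
\item[(U3)] The transition maps, the $g_{ij}$, and the $g^{ij}$ are bounded in
each $C^k$, uniformly in the charts.
\end{itemize}
This holds, by definition, for a membrane without boundary in a uniformly
regular Riemannian manifold in the sense of~\cite{A}. Constants $c$ never
depend on $\ka$. Functions are real-valued, and spaces are complexified when we
speak of analytic semigroups.

Normalizing a fixed bump function gives $\pi_\ka\in C_c^\infty(U_\ka)$ with
$\sum_\ka\pi_\ka^2=1$, such that the push-forwards $\ka_*\pi_\ka$ are uniformly
bounded in each $C^k$ and are supported in a fixed compact subcube of $Q$.

For $1\le q<\infty$ and $k\le2$, let $\bar W_q^k$ be the space of functions
whose covariant derivatives on $M\setminus S$ of order at most $k$ lie in
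$L_q=L_q(M)$. On a cube, a bar means that it is cut along the image of $S$. By
(U2) and (U3),
\begin{equation}\label{sum}
\|u\|_{\bar W_q^k}^q\sim\sum_\ka\|\ka_*u\|_{\bar W_q^k(Q_\ka)}^q
\sim\sum_\ka\|\ka_*u\|_{\bar W_q^k(\lambda Q_\ka)}^q .
\end{equation}
Summing the usual inequalities on cubes and half-cubes, we get
\begin{equation}\label{emb}
\|u\|_{\bar W_q^1}\le c\,\|u\|_{L_q}^{1/2}\|u\|_{\bar W_q^2}^{1/2},\qquad
\bar W_q^2\hookrightarrow\bar W_{q_1}^1
\quad\text{if }0\le\frac1q-\frac1{q_1}\le\frac1{2m}.
\end{equation}

Let $Z$ be a union of some of $\Gamma_0,\Gamma_1,S$. For $k<s<k+1$ we set
$W_p^s(Z):=(W_p^k(Z),W_p^{k+1}(Z))_{s-k,p}$, and we define $Y^s(Z)$ by
\eqref{Ys}. We use the standard localization maps (cf.~\cite{A13})
\begin{equation}\label{loc}
u\mapsto\bigl(\ka_*(\pi_\ka u)\bigr)_\ka,\qquad
(u_\ka)_\ka\mapsto\sum_\ka\pi_\ka\,\ka^*u_\ka .
\end{equation}
The second is a left inverse of the first. By the Leibniz rule, they are
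bounded between $\bar W_p^k$, or $W_p^k(Z)$, and the $\ell_p$-sum of the
corresponding Euclidean spaces. By interpolation and Fubini's theorem the same
is true for $Y^s(Z)$ and for
\[
\cX:=(L_p,\bar W_p^2)_{1-1/p,p},\qquad
\E:=L_p(J,\bar W_p^2)\cap W_p^1(J,L_p).
\]
By the trace method of interpolation, $\E\hookrightarrow C(J,\cX)$, and
$u\mapsto u(0)$ maps $\E$ onto $\cX$ (see \cite[Section~III.4.10]{A95}).

\section{The Parabolic Problem on Manifolds}\label{sec-par}

On $S$ let $u_\pm$ be the one-sided traces, $u_+$ being taken from the side
into which $\nu$ points. On $\Gamma$ let $u_+$ be the trace and $u_-:=0$. Then
$\jump u:=u_+-u_-$ is defined on $\Gamma\cup S$. For $j=0,1$ we put
\[
Z_j:=\Gamma_j\cup S,\qquad s_j:=2-j-1/p,\qquad
\Y:=Y^{s_0}(Z_0)\times Y^{s_1}(Z_1).
\]
Let $\beta$ be a vector field along $Z_1$ such that
\begin{equation}\label{beta}
\text{its components in the charts are uniformly bounded in each $C^k$,}\quad
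|(\beta|\nu)|\ge1/c .
\end{equation}
All boundary and transmission conditions are expressed by
$\cT=(\cT_0,\cT_1)$, where
\[
\cT_0u:=\jump u\ \text{ on }Z_0,\qquad
\cT_1u:=\jump{a\pl_\beta u}\ \text{ on }Z_1 .
\]
As before, $\cA u:=-\tdiv(a\grad u)$ on $M\setminus S$. Note that $s_0>2/p$
means $p>3/2$, and $s_1>2/p$ means $p>3$.

\begin{theorem}\label{thm-man}
Let $1<p<\infty$, $p\notin\{3/2,3\}$, and assume {\rm(U1)--(U3)},
\eqref{coeff}, and \eqref{beta}. Then
$u\mapsto(\pl_tu+\cA u,\,\cT u,\,u(0))$ is an isomorphism from $\E$ onto the
closed subspace of all $(f,h,u_0)\in L_p(J,L_p)\times\Y\times\cX$ with
\begin{equation}\label{comp}
\cT_j(0)u_0=h_j(0)\qquad\text{whenever }s_j>2/p .
\end{equation}
\end{theorem}

For $\beta=\nu$ this is Amann's general result \cite[Theorem~7.1]{A}. By
\eqref{loc}, $\cX$ is his space $\bar W_p^{2-2/p}(M\setminus S)$. The
hypotheses of Theorem~\ref{thm-man} are in force until the end of its proof in
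Section~\ref{sec-proof}.

\section{Traces}\label{sec-tr}

Let $\E_0:=\{u\in\E\;;\;u(0)=0\}$. Let $\Y_0$ consist of the $h\in\Y$ with
$h_j(0)=0$ whenever $s_j>2/p$. We begin with multiplication in the flux space.

\begin{lemma}\label{lem-mult}
Let $s=s_1$ and $0<\delta\le\Lambda$. Suppose $\mu$ is a function on
$Z_1\times J$ with $|\mu|\le\delta$, $|\grad_{Z_1}\mu|\le\Lambda$, and
$|\mu(t)-\mu(t')|\le\Lambda|t-t'|^{1/2}$. Then
\[
\|\mu h\|_{Y^s(Z_1)}\le c\,\delta^{1-s}\Lambda^s\,\|h\|_{Y^s(Z_1)} .
\]
\end{lemma}

\begin{proof}
Multiplication by $\mu(t)$ has norm at most $\delta$ on $L_p(Z_1)$ and at most
$c\Lambda$ on $W_p^1(Z_1)$. Interpolation gives the bound in
$L_p(J,W_p^s(Z_1))$. In the Slobodeckii seminorm with respect to time, write
\[
(\mu h)(t)-(\mu h)(t')=\mu(t)\bigl(h(t)-h(t')\bigr)
+\bigl(\mu(t)-\mu(t')\bigr)h(t')
\]
and use
\[
\int_\R\min\{2\delta,\Lambda|t|^{1/2}\}^p\,\frac{dt}{|t|^{1+sp/2}}
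=c\,(\delta^{1-s}\Lambda^s)^p .\qedhere
\]
\end{proof}

In particular, we may divide $h_1$ by $(\beta|\nu)$. So we assume from now on
that $(\beta|\nu)=1$.

We quote two Euclidean facts. Let $\mathbb H:=\{x_1>0\}$.
\begin{itemize}
\item[(T)] On $L_p(\R,W_p^2(\mathbb H))\cap W_p^1(\R,L_p(\mathbb H))$, the
traces of $w$ and of its first space derivatives on $x_1=0$ are bounded maps
into $Y^{s_0}(\R^{m-1})$ and $Y^{s_1}(\R^{m-1})$, respectively, the time
interval being $\R$. The map $w\mapsto(w,\pl_1w)|_{x_1=0}$ has a bounded linear
right inverse. See \cite[Chapter~VIII]{A19}.
\item[(Z)] Let $0<\vartheta<1$ and $\vartheta\ne1/p$. Extension by zero is
bounded from $W_p^\vartheta(J)$ into $W_p^\vartheta(-\infty,T)$, provided it is
restricted to functions with $h(0)=0$ if $\vartheta>1/p$. See
\cite[Section~1.4.4]{Gr}. By Fubini's theorem this extends to $L_p$-valued
functions.
\end{itemize}

\begin{lemma}\label{lem-tr}
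{\rm(i)} The maps $u\mapsto(\pl_\beta u)_\pm$ and $\cT$ are bounded from $\E$
into $Y^{s_1}(Z_1)$ and $\Y$, respectively. If $s_j>2/p$, then
$\cT_j(0)\colon\cX\to L_p(Z_j)$ is bounded and
$(\cT_ju)(0)=\cT_j(0)u(0)$ for $u\in\E$.

{\rm(ii)} $\cT(\E_0)=\Y_0$.
\end{lemma}

\begin{proof}
(1) Elements of $\E$ can be extended to all times by reflection and cut-off.
Since $\pl_\beta u=\sum_\ka\pi_\ka\pl_\beta(\pi_\ka u)$, the boundedness on
$\E$ follows from (T), \eqref{loc}, and Lemma~\ref{lem-mult}. The condition
$s_j>2/p$ is the same as $2-2/p>j+1/p$. Under it, derivatives of order $j$ of
functions in $(L_p(\mathbb H),W_p^2(\mathbb H))_{1-1/p,p}$ have traces in
$L_p(\R^{m-1})$. By \eqref{loc}, $\cT_j(t)\colon\cX\to L_p(Z_j)$ is then
bounded, and it is continuous in $t$. Hence $t\mapsto\cT_j(t)u(t)$ is the
continuous representative of $\cT_ju$. This proves (i) and
$\cT(\E_0)\subset\Y_0$.

(2) Consider a pair of data on $\R^{m-1}\times J$ with the regularity and the
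initial behavior of $\Y_0$. Extend it by zero to $t<0$ and then evenly about
$t=T$. This is a bounded operation by (Z), because $p\notin\{3/2,3\}$. Lift the
extension by (T) to a function $\tilde w$. Then
$w(t):=\tilde w(t)-\tilde w(-t)$, $t\in J$, vanishes at $t=0$ and has the
prescribed values of $w$ and $\pl_1w$ on $x_1=0$. In a chart meeting $S$ we
extend $w$ by zero to $x_1<0$.

(3) Let $h\in\Y_0$. In the charts meeting $Z_0$, apply step~(2) to
$(\ka_*(\pi_\ka h_0),0)$, and add the lifts by \eqref{loc}. This gives
$v\in\E_0$ with $\cT_0v=h_0$. Put $k:=(h_1-\cT_1v)/a_+$, so that
$(0,k)\in\Y_0$. In the charts meeting $Z_1$, apply step~(2) to
$(0,\ka_*(\pi_\ka k/\beta^1))$, where $\beta^1=(g^{11})^{1/2}$ is the first
component of $\beta$. The lifts vanish on $x_1=0$, and so do their tangential
derivatives. Hence their sum $v'\in\E_0$ satisfies $\cT_0v'=0$ and
$\cT_1v'=a_+k$. Thus $\cT(v+v')=h$.
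\end{proof}

\section{Reflection}\label{sec-refl}

Let $B_\varrho$ be the ball of radius $\varrho$ about $0$ and
$B_\varrho^+:=B_\varrho\cap\mathbb H$. We need the classical regularity theorem
for one equation with Lipschitz coefficients.
\begin{itemize}
\item[(E)] Let $1<q<\infty$ and $\varrho'<\varrho$. Let $\sA$ be a real
Lipschitz matrix on $B_\varrho^+$, not necessarily symmetric, with
$\sA z\cdot z\ge\alpha|z|^2$. Let $w,H^1,\dots,H^m\in W_q^1(B_\varrho^+)$ and
$F\in L_q(B_\varrho^+)$. Suppose that
\[
\int_{B_\varrho^+}\sA\nabla w\cdot\nabla\phi
=\int_{B_\varrho^+}(F\phi+H\cdot\nabla\phi)
\]
holds either for all $\phi\in C_c^\infty(B_\varrho)$ (conormal case), or for all
$\phi\in C_c^\infty(B_\varrho^+)$ while $w=0$ on $x_1=0$ (Dirichlet case). Then
$w\in W_q^2(B_{\varrho'}^+)$ and
\[
\|w\|_{W_q^2(B_{\varrho'}^+)}\le
c\,\bigl(\|F\|_{L_q}+\|H\|_{W_q^1}+\|w\|_{W_q^1}\bigr),
\]
where $c$ depends only on $m,q,\varrho,\varrho',\alpha$, and
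$\|\sA\|_{W_\infty^1}$. The same holds on full balls, with no boundary
condition.
\end{itemize}
See \cite{ADN}, \cite[Sections 2.3, 2.4]{Gr}, and \cite[Chapter~3]{Tr}. The
result is often stated as unique solvability in $W_q^2$ on smooth domains. The
local form follows by a cut-off, since solvability of the adjoint problem in
$W_{q'}^2$ makes $W_q^1$ solutions unique.

The next lemma is the core of the proof. In it, the bar refers to the cut along
$x_1=0$.

\begin{lemma}\label{lem-refl}
Let $G$ be a real matrix function on $Q$ with $\|G\|_{C^3}\le\Lambda$ and
$Gz\cdot z\ge\alpha|z|^2$. Let $a\ge\alpha$ and
$\|a\|_{\bar W_\infty^1(Q)}\le\Lambda$. Suppose $1<q<\infty$,
$u\in W_q^1(Q)$, $f\in L_q(Q)$, and $-\tdiv(aG\nabla u)=f$ weakly in $Q$. Then
$u\in\bar W_q^2(\lambda Q)$ and
\[
\|u\|_{\bar W_q^2(\lambda Q)}\le cN,\qquad
N:=\|f\|_{L_q(Q)}+\|u\|_{W_q^1(Q)},
\]
where $c$ depends only on $m,q,\lambda,\alpha,\Lambda$.
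\end{lemma}

\begin{proof}
(1) Away from $x_1=0$ the interior form of (E) applies. So it suffices to prove
the estimate on a ball of fixed size about any point of
$\lambda\overline Q\cap\{x_1=0\}$. Let $P$ be the symmetric part of $G$, and put
$b^k(x'):=(P^{1k}/P^{11})(0,x')$ for $k\ge2$. The map
$x\mapsto(x_1,x'-x_1b(x'))$ is a diffeomorphism near that point, on a
neighborhood of controlled size and with controlled bounds. It preserves the
two half-spaces and the form of the equation. In the new variables,
\begin{equation}\label{orth}
P^{1k}=0\quad\text{on }x_1=0,\qquad k\ge2 .
\end{equation}
After a translation and a fixed dilation, we may assume that all this holds on
$B_4$, and we have to estimate $u$ on $B_1$.

On each half of $B_4$ we can divide the equation by the Lipschitz function $a$.
The skew part of $G$ contributes only first order terms. Hence, on each half,
\[
-\tdiv(P\nabla u)=F,\qquad |F|\le c\,(|f|+|\nabla u|).
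\]
Let $R(x_1,x'):=(-x_1,x')$. Write $w^*:=w\circ R$ for functions and
$\sA^*:=R(\sA\circ R)R$ for matrices. Then $-\tdiv(P^*\nabla u^*)=F^*$ on
$B_4^+$. By \eqref{orth}, $P^*=P$ on $x_1=0$, so that
\begin{equation}\label{close}
|P-P^*|\le cx_1\quad\text{on }B_4^+ .
\end{equation}

(2) The function $x_1u^*$ vanishes on $x_1=0$, and
\[
-\tdiv\bigl(P^*\nabla(x_1u^*)\bigr)
=x_1F^*-2P^*e_1\cdot\nabla u^*-u^*\tdiv(P^*e_1)\quad\text{on }B_4^+ .
\]
The Dirichlet case of (E) gives $\|x_1u^*\|_{W_q^2(B_3^+)}\le cN$. Therefore
$\|x_1\nabla^2u^*\|_{L_q(B_3^+)}\le cN$.

(3) The function $v:=u-u^*$ also vanishes on $x_1=0$, and
\[
-\tdiv(P\nabla v)=F-F^*+\tdiv\bigl((P-P^*)\nabla u^*\bigr)
\quad\text{on }B_3^+ .
\]
By \eqref{close} and step~(2), the right side has $L_q$ norm at most $cN$. The
Dirichlet case of (E) gives $\|v\|_{W_q^2(B_2^+)}\le cN$.

(4) Put $\sA:=aG$ and let $\phi\in C_c^\infty(B_2)$. Test the original equation
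with the Lipschitz function $\phi(|x_1|,x')$, and reflect the integrals over
$x_1<0$. Since $u^*=u-v$, we obtain
\[
\int_{B_2^+}(\sA+\sA^*)\nabla u\cdot\nabla\phi
=\int_{B_2^+}\bigl((f+f^*)\phi+\sA^*\nabla v\cdot\nabla\phi\bigr).
\]
On $B_2^+$ the matrix $\sA+\sA^*$ is Lipschitz and uniformly positive, and
$\|\sA^*\nabla v\|_{W_q^1}\le cN$ by step~(3). The conormal case of (E) gives
$\|u\|_{W_q^2(B_1^+)}\le cN$. The same bound follows for $u^*=u-v$.
\end{proof}

\section{Maximal Regularity}\label{sec-mr}

In this section $a$ does not depend on $t$. The parabolic input is the
following theorem of Lamberton~\cite{La}.
\begin{itemize}
\item[(L)] Consider a bounded analytic semigroup on $L_2$ of a $\sigma$-finite
measure space which is contractive for all $L_q$ norms, $1\le q\le\infty$. Let
$1<p<\infty$, and let $-A_p$ generate the induced semigroup on $L_p$. Then, for
each $f\in L_p(J,L_p)$, the problem $u'+A_pu=f$, $u(0)=0$, has a unique
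solution in $W_p^1(J,L_p)\cap L_p(J,D(A_p))$.
\end{itemize}

First we make $\beta$ a conormal. The field $\tau:=\beta-\nu$ is tangent to
$Z_1$. In each chart meeting $Z_1$, extend the components of $\nu$ and $\tau$
independently of $x_1$, and put $K_\ka X:=(X|\tau)\nu-(X|\nu)\tau$. Then
$K:=\sum_\ka\pi_\ka^2K_\ka$ is a field of skew endomorphisms with bounded
derivatives, and
\begin{equation}\label{conormal}
\bigl((1+K)\grad u\,\big|\,\nu\bigr)=\pl_\beta u\quad\text{on }Z_1 .
\end{equation}
If $\beta=\nu$, then $K=0$. We set
\[
\cA_0u:=-\tdiv\bigl(a(1+K)\grad u\bigr)\ \text{ on }M\setminus S,\qquad
D_p:=\{u\in\bar W_p^2\;;\;\cT u=0\}.
\]
As $K$ is skew, $\cA_0-\cA$ is a first order operator with bounded
coefficients.

\begin{proposition}\label{pro-dom}
There is a semigroup as in {\rm(L)} such that, for $1<p<\infty$,
$D(A_p)=D_p$ with equivalent norms and $A_p=\cA_0|D_p$.
\end{proposition}

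\begin{proof}
(1) On $V:=\{u\in W_2^1(M)\;;\;u|_{\Gamma_0}=0\}$ consider the form
\[
\ga(u,v):=\int_Ma\,\bigl((1+K)\grad u\,\big|\,\grad v\bigr).
\]
We have $\ga(u,u)=\int a\,|\grad u|^2$, and $K$ is bounded. So the form is
densely defined, closed, and sectorial, and its operator $A_2$ yields a bounded
analytic semigroup. The Beurling--Deny--Ouhabaz criterion
\cite[Chapter~2]{Ou} says that the semigroup preserves $\{0\le u\le1\}$ if, for
every $u\in V$, the function $w:=\min\{u^+,1\}$ lies in $V$ and
$\ga(w,u-w)\ge0$. Here $\ga(w,u-w)=0$, since almost everywhere one of the two
gradients vanishes. Thus the semigroup is positive and $L_\infty$-contractive.
So is its adjoint, which belongs to $-K$. By duality and interpolation it is
contractive for all $L_q$ norms.

(2) Let $f\in C_c^\infty(M)$ and $u:=(1+A_2)^{-1}f\in V$. Then
$\|u\|_{L_q}\le\|f\|_{L_q}$ for all $q$. We claim that, for $1<q<\infty$,
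\begin{equation}\label{impl}
|\grad u|\in L_q\quad\Longrightarrow\quad
u\in\bar W_q^2\ \text{ and }\ \|u\|_{\bar W_q^2}\le c\,\|f\|_{L_q}.
\end{equation}
In a chart, $u$ solves $-\tdiv(aG\nabla u)=(f-u)\sqrt{\det g}$ weakly, with
$G:=\sqrt{\det g}\,(1+K)g^{-1}$. It satisfies the Dirichlet condition on
$\Gamma_0$ and the conormal condition on $\Gamma_1$. Apply
Lemma~\ref{lem-refl} in the charts meeting $S$, and (E) in all others. Summing
the $q$th powers by \eqref{sum}, we find
$\|u\|_{\bar W_q^2}\le c\,(\|f\|_{L_q}+\|u\|_{\bar W_q^1})<\infty$. The
inequality in \eqref{emb} absorbs the last term, and \eqref{impl} follows.

(3) We show that $|\grad u|\in L_p$. If $p\ge2$, start from $q=2$ and apply
\eqref{impl} and the embedding in \eqref{emb} alternately, finitely many times.
If $p<2$, test the equation with $u(u^2+\ve)^{(p-2)/2}\in V$. The term with $K$
drops out, and we get
\[
(p-1)\alpha\int_M(u^2+\ve)^{(p-2)/2}|\grad u|^2
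\le\int_M|f|\,|u|^{p-1}\le\|f\|_{L_p}^p .
\]
Let $\ve\to0$. Since $\grad u=0$ almost everywhere on $\{u=0\}$, H\"older's
inequality gives
\[
\int_M|\grad u|^p\le
\Bigl(\int_{u\ne0}|u|^{p-2}|\grad u|^2\Bigr)^{p/2}
\Bigl(\int_M|u|^p\Bigr)^{1-p/2}<\infty .
\]

(4) Thus $\|u\|_{\bar W_p^2}\le c\,\|f\|_{L_p}$. We have $\cT_0u=0$ because
$u\in V$. Integration by parts against $\phi\in C_c^\infty(M\setminus\Gamma_0)$
and \eqref{conormal} give $u+\cA_0u=f$ and $\cT_1u=0$. By density,
$(1+A_p)^{-1}$ maps $L_p$ boundedly into $D_p$ and is a right inverse of
$1+\cA_0$.

It remains to see that $1+\cA_0$ is injective on $D_p$. Let $\cA_0'$ and
$D'_{p'}$ be defined with $-K$, $\nu-\tau$, and the dual exponent $p'$. For
$u\in D_p$ and $v\in D'_{p'}$, the field
\[
X:=av(1+K)\grad u-au(1-K)\grad v
\]
has components of class $\bar W_1^1$ and satisfies $\jump{(X|\nu)}=0$ on
$\Gamma\cup S$. Apply the divergence theorem to $\pi_\ka^2X$ and sum over
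$\ka$; the sums converge absolutely. The result is
$\int v\,\cA_0u=\int u\,\cA_0'v$. By what has been proved, $1+\cA_0'$ maps
$D'_{p'}$ onto $L_{p'}$. Hence $(1+\cA_0)u=0$ implies $u=0$.
\end{proof}

Put $\F_0:=L_p(J,L_p)\times\Y_0$. We call a linear map between $\E_0$ and
$\F_0$, in either direction, \emph{causal} if for each $t_*\in J$ it preserves
the property of vanishing on $[0,t_*]$.

\begin{proposition}\label{pro-aut}
The map $L^0:=(\pl_t+\cA_0,\cT)\colon\E_0\to\F_0$ is an isomorphism with a
causal inverse.
\end{proposition}

\begin{proof}
Given $(f,h)\in\F_0$, choose $v\in\E_0$ with $\cT v=h$ by Lemma~\ref{lem-tr}.
By (L) and Proposition~\ref{pro-dom}, there is $w\in\E_0$ with $\cT w=0$ and
$(\pl_t+\cA_0)w=f-(\pl_t+\cA_0)v$. So $L^0$ is onto. If $L^0u$ vanishes on
$[0,t_*]$, then $u(t)\in D(A_p)$ and $u'+A_pu=0$ almost everywhere there, whence
$u=0$ on $[0,t_*]$. This gives injectivity and causality. The inverse is bounded
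by the open mapping theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm-man}}\label{sec-proof}

(1) By Lemma~\ref{lem-tr}(i), the map in the theorem is bounded, and
\eqref{comp} defines a closed subspace containing its range. Given data
satisfying \eqref{comp}, choose $\bar u\in\E$ with $\bar u(0)=u_0$. Then
$h-\cT\bar u\in\Y_0$. In view of the open mapping theorem, it therefore
suffices to show that
\[
L:=(\pl_t+\cA,\cT)\colon\E_0\to\F_0
\]
is bijective.

(2) Fix $t_*\in J$, and let $\cA_0$ and $L^0$ be formed with the coefficient
$a(t_*)$. Put $I:=J\cap[t_*-\ve,t_*+\ve]$ with $0<\ve\le1$, and let $t^I$ be the
point of $I$ nearest to $t$. Define $L^I\colon\E_0\to\F_0$ as follows. Its
interior part is $\pl_t+\cA(t)$ for $t\in I$ and $\pl_t+\cA_0$ for $t\notin I$.
Its boundary part is $\cT(t^I)$. Thus $L^I$ coincides with $L$ on $I$.

The interior part of $L^I-L^0$ vanishes outside $I$. On $I$ it is
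$(a(t_*)-a(t))\Delta$ plus a first order operator with bounded coefficients. By
\eqref{emb} and $\E\hookrightarrow C(J,L_p)$,
\[
\|u\|_{L_p(I,\bar W_p^1)}\le
c\,\|u\|_{L_p(I,L_p)}^{1/2}\|u\|_{\E}^{1/2}\le c\,\ve^{1/(2p)}\|u\|_{\E}.
\]
So this part has norm at most $c\,(\ve^{1/2}+\ve^{1/(2p)})$. The boundary part
of $L^I-L^0$ is $u\mapsto(0,\jump{(a(t^I)-a(t_*))\pl_\beta u})$. By Lemmas
\ref{lem-mult} and~\ref{lem-tr}(i), its norm is at most $c\,\ve^{(1-s_1)/2}$.
Hence, for small $\ve$, the Neumann series
\[
(L^I)^{-1}=\sum_{n\ge0}\bigl((L^0)^{-1}(L^0-L^I)\bigr)^n(L^0)^{-1}
\]
converges. Its sum is causal, because every factor is.

(3) Since $J$ is compact, step~(2) provides a partition $0=t_0<\dots<t_n=T$ and
isomorphisms $L_1,\dots,L_n\colon\E_0\to\F_0$ with causal inverses, such that
$L_k$ coincides with $L$ on $[t_{k-1},t_k]$. Both $L$ and $L_k$ are causal.
Consequently,
\begin{equation}\label{step}
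w=0\ \text{ on }[0,t_{k-1}]\quad\Longrightarrow\quad
L_kw=Lw\ \text{ on }[0,t_k].
\end{equation}
Suppose $Lu=0$ and $u=0$ on $[0,t_{k-1}]$. Then $L_ku$, and hence $u$, vanishes
on $[0,t_k]$. By induction, $L$ is injective.

Let $\Phi\in\F_0$, and suppose $Lu=\Phi$ on $[0,t_{k-1}]$. For $k=1$ we can take
$u=0$. The function $w:=L_k^{-1}(\Phi-Lu)$ vanishes on $[0,t_{k-1}]$. By
\eqref{step}, $L(u+w)=\Phi$ on $[0,t_k]$. After $n$ steps we have a solution on
$J$.\qed

\section{Membranes with Boundary}\label{sec-mb}

We return to the notation of Section~\ref{sec-main}. The point is that, in
suitable coordinates, the end of $M$ is a half-cylinder in which the membrane
is flat.

\begin{lemma}\label{lem-geo}
The manifold $(M,g)$, with boundary $\widehat\Gamma$ and hypersurface
$\widehat S$, has an atlas satisfying {\rm(U1)--(U3)}. If $\beta$ equals $\nu$
or $r\beta_0$ near $\Sigma$, then \eqref{beta} holds. Moreover,
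$\cX_p^2=\bar W_p^2$ with equivalent norms.
\end{lemma}

\begin{proof}
(1) Near $\Sigma$ put $\zeta:=\eta-\chi(\xi,\sigma)$ and
\[
(\xi,\zeta)=\varrho\,(\cos\theta,\sin\theta),\qquad \varrho=e^{-y}.
\]
For large $y_0$, the coordinates $(y,\theta,\sigma)$ identify a punctured
neighborhood of $\Sigma$, contained in $U$, with
$[y_0,\infty)\times[-\pi/2,\pi/2]\times\Sigma$. In them, $\widehat S$ is
$\{\theta=0\}$ and $\widehat\Gamma$ is $\{\theta=\pm\pi/2\}$. Call a function
\emph{tame} if it is smooth in $(\varrho,\theta,\sigma)$ up to and including
$\varrho=0$. Since $\pl_y=-\varrho\pl_\varrho$ and $\Sigma$ is compact, all
derivatives of a tame function with respect to $(y,\theta,\sigma)$ are bounded.

We can write $\chi=\xi\chi_1$ with $\chi_1$ smooth. Then
\[
\frac{r^2}{\varrho^2}=\cos^2\theta+(\sin\theta+\chi_1\cos\theta)^2,\qquad
\frac{d\eta}\varrho=\frac{d\zeta}\varrho+\chi_\xi\frac{d\xi}\varrho
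+\cos\theta\,d_\Sigma\chi_1 .
\]
The first expression is tame and positive, also at $\varrho=0$. The pair
$(d\xi/\varrho,d\zeta/\varrho)$ arises from $(-dy,d\theta)$ by the rotation
through $\theta$. Hence the coframes $(d\xi/r,d\eta/r,d\sigma)$ and
$(dy,d\theta,d\sigma)$ are related by a tame matrix with a tame inverse. By
\eqref{metric}, the $g_{ij}$ and $g^{ij}$ in the new coordinates are tame.

Choose a finite atlas of the compact cross-section
$[-\pi/2,\pi/2]\times\Sigma$ in which $\theta=0$ and $\theta=\pm\pi/2$ are flat
and no patch meets two of these sets. Multiply its charts by the intervals
$|y-n|<1$, for the integers $n>y_0+1$. The part of $M$ which is not yet covered
by slightly shrunken patches is relatively compact, and $\widehat S$ and
$\widehat\Gamma$ are disjoint. So finitely many further charts of the kinds in
(U1) cover it. We take these, and those of the cross-section, to be
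restrictions of larger charts. Then (U1)--(U3) hold.

(2) The normal $\nu$ satisfies \eqref{beta} by (U3). The frame
$(X_1,X_2,\pl_{\sigma_k})$, where $\pl_{\sigma_k}$ is taken with $\xi$ and
$\eta$ fixed, is dual to $(d\xi/r,d\eta/r,d\sigma)$. Hence it has tame
components, and so has $r\beta_0$ by \eqref{beta0}. On $\widehat S$ we have
$d\theta=d\zeta/\xi$, and therefore
\[
|d\theta(r\beta_0)|=\frac r\xi\,
\bigl(1+\chi_\xi^2+|\grad_\Sigma\chi|^2\bigr)^{1/2}\ge1 .
\]
Since $|d\theta|_g$ is bounded, $|(r\beta_0|\nu)|\ge1/c$. On the rest of
$\widehat S$, \eqref{beta} follows from compactness.

(3) By step~(2), the norm of $\bar W_p^2$ is equivalent to that of $\cX_p^2$
with the mixed derivatives $w:=X_i\pl_{\sigma_k}u$ added to \eqref{weighted}.
These are controlled as in the usual proof of Korn's inequality. On a bounded
Lipschitz domain, Ne\v cas' inequality (see \cite{AG}) states that
\[
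\|w\|_{L_p}\le c\,\bigl(\|w\|_{W_p^{-1}}+\|\nabla w\|_{W_p^{-1}}\bigr).
\]
The fields $X_i$ commute with the $\pl_{\sigma_k}$, so
\[
w=X_i(\pl_{\sigma_k}u),\qquad X_jw=\pl_{\sigma_k}(X_jX_iu),\qquad
\pl_{\sigma_l}w=X_i(\pl_{\sigma_l}\pl_{\sigma_k}u).
\]
The functions in parentheses are controlled by \eqref{weighted}. Hence, on each
cube or half-cube of the end, the right side of Ne\v cas' inequality is bounded
by their $L_p$ norms, with a uniform constant. Summation by \eqref{sum}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $\beta$ equals $\nu$ or $r\beta_0$ near $\Sigma$, then Lemma~\ref{lem-geo}
allows us to apply Theorem~\ref{thm-man}. We take $\Gamma_0=\emptyset$,
$\beta=\nu$ on $\Gamma_1=\widehat\Gamma$, $h_0=\psi^0$, and
$h_1=(\varphi,\psi^1)$. Then \eqref{comp} is the stated compatibility
condition.

If $\beta=\beta_0$ near $\Sigma$, choose a smooth function $\rho>0$ on $M$
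which equals $r$ near $\Sigma$. The condition $\jump{a\pl_\beta u}=\psi^1$ is
equivalent to $\jump{a\pl_{\rho\beta}u}=\rho\psi^1$, and likewise for the
compatibility condition at $t=0$. Since $\rho$ and its gradient are bounded,
multiplication by $\rho$ is bounded on $Y^{1-1/p}(\widehat S)$ by
Lemma~\ref{lem-mult}. So this case reduces to that of $r\beta_0$.
\end{proof}

\end{document}
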